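\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

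\title{Dense values of the degree of irrationality in families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all integers $2\le e<d$, we construct a smooth one-parameter family of surfaces whose very general fiber has degree of irrationality $d$, while a Euclidean dense set of fibers has degree of irrationality $e$. This range is optimal. When $d$ is even, a single family works for every $e$. For surfaces of general type, we prove that the degree of irrationality can drop from $d$ on a dense set if and only if $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

The degree of irrationality $\irr(X)$ of a complex variety $X$ is the smallest degree of a dominant rational map $X\dashrightarrow\P^{\dim X}$. By Castelnuovo's criterion, the condition $\irr=1$ is deformation invariant for smooth projective surfaces. For fourfolds, Hassett--Pirutka--Tschinkel \cite{HPT18} found families in which the rational fibers are dense although the very general fiber is irrational. Bejleri--Chen--Church--DeVleming \cite[Theorem 1.1]{BCCD26} recently showed that higher values of $\irr$ behave in this way already for surfaces: for \emph{some} $d\ge3$, there is a smooth family whose very general fiber has $\irr=d$ and in which the fibers with $\irr<d$ are dense.

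In this paper a \emph{family} is a smooth projective morphism $\Sc\to T$ with connected fibers $S_t$ over an irreducible variety. Its \emph{generic value} $d$ is the degree of irrationality of a very general fiber. We call $e$ a \emph{dense value} if $\{t\in T:\irr(S_t)=e\}$ is dense for the Euclidean topology. The examples of \cite{BCCD26} are K3 surfaces, where $e=2$ (and $d=3$ for quartics), and double covers of quartics, where $(e,d)=(4,6)$. It is also observed there that a theorem of Huang--Jiang--Yang \cite{HJY26} gives a nonconstructible locus of abelian surfaces with $(e,d)=(3,4)$. Our first result determines all the pairs that occur.

\begin{theorem}\label{thm:pairs}
Let $2\le e<d$ be integers. There is a family $\Sc\to T$ of surfaces of Kodaira dimension one over a smooth curve such that
\begin{enumerate}
\item $\irr(S_t)=d$ for all but countably many $t\in T$, and
\item $\irr(S_t)=e$ for a Euclidean dense set of $t\in T$.
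\end{enumerate}
\end{theorem}

\noindent No other pair with $e\ne d$ is possible. Castelnuovo's criterion excludes $e=1$. A map of degree $d$ on a very general fiber spreads out to the fibers over a Zariski open set, which excludes $e>d$.

For even $d$, all the admissible values can be made dense at the same time. In particular, any finite set of integers $\ge 2$ is contained in the set of dense values of a single family.

\begin{theorem}\label{thm:all}
Let $d\ge4$ be even. There is a family of surfaces of Kodaira dimension one over a smooth curve with generic value $d$, for which each of $2,3,\dots,d$ is a dense value.
\end{theorem}

\noindent We do not know whether this simultaneous statement holds for odd $d\ge5$. Our lower bounds are unchanged by taking a product with projective space, so we also obtain the following.

\begin{corollary}\label{cor:higher}
For every $n\ge2$, the generic and dense values in Theorems~\ref{thm:pairs} and~\ref{thm:all} are realized by families of $n$-dimensional varieties over a curve.
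\end{corollary}

The last section concerns surfaces of general type, where there is a further obstruction.

\begin{theorem}\label{thm:constructible}
In a family $\Sc\to T$ of surfaces of general type, the loci $\{t:\irr(S_t)\le2\}$ and $\{t:\irr(S_t)\le3\}$ are constructible.
\end{theorem}

\noindent This fails for $\irr\le4$ by the double covers of \cite{BCCD26}. It gives the only restriction on the generic value.

\begin{theorem}\label{thm:gentype}
A family of surfaces of general type with generic value $d$, in which the fibers with $\irr<d$ are Euclidean dense, exists if and only if $d\ge5$. For each $d\ge5$ there is such a family over a curve having $4$ as a dense value.
\end{theorem}

Our examples come from genus one fibrations whose index drops along an isogeny class in a modular curve. The lower bounds use Mumford's trace of holomorphic forms \cite{Mum69}, as in \cite{BDELU17}. The closest earlier result is due to Lee--Zhang \cite[\S2]{LZ26}. They prove that $\irr(S)\ge\min\{\chi(\Oc_S),2\gon(B)\}$ for an elliptic surface $S\to B$, and they attain the value $\chi(\Oc_S)$ by base change from a rational elliptic surface. For $B=\P^1$ their bound is at most $2$, and Proposition~\ref{prop:lower} sharpens it by means of the index. Theorem~\ref{thm:constructible} rests on a separate boundedness statement for maps of degree three (Proposition~\ref{prop:triple}).

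\subsection*{Outline} In \S\ref{sec:prelim} we prove the lower bound and set up the families. Theorem~\ref{thm:pairs} is proved in \S\ref{sec:pairs}, and Theorem~\ref{thm:all} and Corollary~\ref{cor:higher} in \S\ref{sec:all}. In \S\ref{sec:gentype} we study triple covers and prove Theorems~\ref{thm:constructible} and~\ref{thm:gentype}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. We write $\Bbbk=\C(x)$ for the function field of $\P^1$.

\subsection{The index of a genus one fibration}
Let $C$ be a smooth projective geometrically integral curve over $\Bbbk$. By Tsen's theorem $\mathrm{Br}(\Bbbk)=0$, so every $\Bbbk$-point of the Picard scheme of $C$ comes from a line bundle.

Suppose that $C$ is the generic fiber of a genus one fibration $S\to\P^1$. The \emph{index} $\ind(S)$ is the least positive degree of a line bundle on $C$. It divides $r$ if and only if $\Pic^r_C(\Bbbk)\neq\emptyset$. Put
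\[ \nu(S)=\max\{2,\ind(S)\}. \]
By Riemann--Roch, $C$ has a map of degree $\nu(S)$ to $\P^1_\Bbbk$. Hence $\irr(S)\le\nu(S)$.

Let $J\to\P^1$ be a smooth projective model of $\Pic^0_C$. If $H$ is a line bundle of degree $h>0$ on $C$, then $L\mapsto L^{h}\otimes H^{-r}$ is a finite morphism $\Pic^r_C\to\Pic^0_C$. Taking $r=1$, we see that $S$ dominates $J$.

\begin{proposition}\label{prop:lower}
Let $d\ge2$, and suppose that $J$ has a nonzero $2$-form $\omega$ such that $x^i\omega$ is holomorphic for $0\le i\le d-2$. Let $V\dashrightarrow S$ be a dominant rational map from a variety $V$ such that $\Bbbk$ is algebraically closed in $\C(V)$. Then
\[ \irr(V)\ge\min\{d,\nu(S)\}. \]
\end{proposition}

\begin{proof}
Let $F=\C(u_1,\dots,u_n)\subset\C(V)$ be a purely transcendental subfield over which $\C(V)$ has degree $\delta\le d-1$. Since $V$ dominates $J$, it is not rational, so $\delta\ge2$. It suffices to show that $\ind(S)$ divides $\delta$.

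Put $F'=F(x)$ and $r=[\C(V):F']$, which divides $\delta$. The given map defines a morphism $\Spec\C(V)\to C_{F'}$. The push-forward of the point is a zero-cycle of degree $r$ on $C_{F'}$, and its class is a $\Bbbk$-morphism
\[ \xi\colon\Spec F'\longrightarrow\Pic^r_C. \]

Suppose that the image of $\xi$ is the generic point. Composing with a finite morphism to $\Pic^0_C$ gives an embedding $\C(J)\subset F'$ over $\Bbbk$. The forms $x^i\omega$ then pull back to nonzero holomorphic forms on a smooth projective model of $F'$. Their traces are holomorphic $2$-forms on $\P^n$, so they vanish. Writing $\omega=\sum_{j<l} a_{jl}\,\dd u_j\wedge\dd u_l$ with $a_{jl}\in F'$, we get
\[ \Tr_{F'/F}(x^ia_{jl})=0\qquad(0\le i\le d-2). \]
These powers of $x$ span $F'$ over $F$, because $[F':F]\le d-1$. The trace pairing is nondegenerate, so all $a_{jl}$ vanish, which is a contradiction.

The image of $\xi$ is therefore a closed point. Its residue field is algebraic over $\Bbbk$ and contained in $\C(V)$, so it equals $\Bbbk$. Thus $\ind(S)$ divides $r$.
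\end{proof}

\subsection{Dihedral families}\label{subsec:dihedral}
Fix $N\ge4$, and let
\[ G=\langle\rho,\sigma\mid\rho^N=\sigma^2=1,\ \sigma\rho\sigma=\rho^{-1}\rangle. \]
Given an elliptic curve $E$ and a point $P\in E[N]$, we write $(E,P)$ for the curve $E$ with the action $\rho(w)=w+P$, $\sigma(w)=-w$.

\begin{definition}
A \emph{dihedral curve} is a smooth connected projective curve $D$ with a faithful action of $G$ such that $D/G\cong\P^1$. We write $\ol D=D/\langle\rho\rangle$; this is a double cover of $\P^1$.
\end{definition}

Let $T=Y_1(N)$ be the modular curve and $\Ec\to T$ its universal elliptic curve. The fibers $(E_t,P_t)$ are dihedral curves. The upper half plane surjects onto $T$, with $\tau$ corresponding to $(\C/(\Z+\Z\tau),1/N)$.

Let $D$ be a dihedral curve, and let $G$ act diagonally on $D\times\Ec$. The nontrivial rotations $\rho^j$ have no fixed points. The fixed loci of the reflections $\rho^j\sigma$ are therefore disjoint. Each is finite \'etale over $T$, and the reflection acts by $-1$ on its normal bundle. Blowing up these loci and dividing by $G$ gives a family $\Sc\to T$, which we call the \emph{family attached to $D$}. Its fiber $S_t$ is the minimal resolution of the nodal surface $(D\times E_t)/G$. The first projection induces a genus one fibration $S_t\to D/G=\P^1$.

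\begin{lemma}\label{lem:dihedral}
Let $\Sc\to T$ be the family attached to $D$.
\begin{enumerate}[label=(\alph*)]
\item $\ind(S_t)$ divides $r$ if and only if there is a $G$-equivariant morphism $D\to(E_t,rP_t)$.
\item $\ind(S_t)=N$ for all but countably many $t$.
\item If $\ol D$ has genus $d-1\ge2$, then every $S_t$ satisfies the hypothesis on $J$ in Proposition~\ref{prop:lower} and has Kodaira dimension one.
\item If in addition $\irr(S_t)\le d$, then $\irr(S_t\times\P^{n-2})=\min\{d,\nu(S_t)\}$ for all $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fiber $C$ of $S_t\to\P^1$ is the twist of $(E_t,P_t)$ by the Galois extension $\C(D)/\Bbbk$. Summation identifies $\Pic^r(E_t)$ equivariantly with $(E_t,rP_t)$. So $\Pic^r_C$ is the twist of $(E_t,rP_t)$, which proves (a).

The curve $D$ dominates only countably many elliptic curves. So for all but countably many $t$, every morphism $D\to E_t$ is constant. An equivariant constant map exists exactly when $rP_t=0$. This proves (b).

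Taking $r=0$ shows that $J$ is birational to $(\ol D\times E_t)/\langle\sigma\rangle$. Write $\ol D$ as $y^2=h(x)$ with $h$ squarefree. The holomorphic forms $x^iy^{-1}\dd x\wedge\dd w$, for $0\le i\le d-2$, are $\sigma$-invariant and descend to holomorphic forms on $J$. Moreover $S_t$ is an elliptic surface with $p_g(S_t)\ge p_g(J)\ge2$, so it has Kodaira dimension one. This proves (c).

Part (d) follows from Proposition~\ref{prop:lower} and the upper bound $\irr(S_t)\le\min\{d,\nu(S_t)\}$.
\end{proof}

All our density statements come from the next lemma.

\begin{lemma}\label{lem:dense}
Let $E_0$ be an elliptic curve with a point $Q$ of exact order $n$ dividing $N$, and let $a$ be a multiple of $N/n$. For a Euclidean dense set of $t\in T$, there is an isogeny $\phi\colon E_0\to E_t$ with $\phi(Q)=aP_t$ which is primitive in the lattice $\Hom(E_0,E_t)$.
\end{lemma}

\begin{proof}
Write $(E_0,Q)=(\C/(\Z+\Z\tau_0),1/n)$. Take a prime $p$, an integer $b$ not divisible by $p$, and a positive integer $c\equiv an/N\pmod n$. Put $\tau=(c\tau_0-b)/p$. Multiplication by $c$ sends $1$ to $c$ and $\tau_0$ to $b+p\tau$. It therefore defines a primitive isogeny $E_0\to\C/(\Z+\Z\tau)$, which sends $Q$ to $c/n\equiv a/N$. Since $p$ can be arbitrarily large, these $\tau$ are dense in the upper half plane.
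\end{proof}

\section{Every pair of values occurs}\label{sec:pairs}

In this section we prove Theorem~\ref{thm:pairs}. We need a dihedral curve with two equivariant maps. The first goes to $\P^1$, has degree $d$, and bounds $\irr(S_t)$ for all $t$. The second goes to an elliptic curve and makes the index drop.

\subsection{A form with prescribed periods}
Fix $d\ge3$. Let $f\in\C[x]$ be monic of degree $d$ with $f^2-1$ squarefree. Let $H_f$ be the smooth projective curve
\[ y^2=f(x)^2-1. \]
It has genus $d-1$, a hyperelliptic involution $\iota$, and two points $\infty_\pm$ at infinity. Since $(f+y)(f-y)=1$, the divisor of $f+y$ is $d(\infty_--\infty_+)$ for a suitable labeling. Hence there is a homomorphism
\[ \theta\colon H_1(H_f,\Z)\to\Z/d\Z,\qquad \theta(\gamma)=\frac1{2\pi i}\int_\gamma\dd\log(f+y)\bmod d. \]
The following argument is a variant of the infinitesimal method used by Colombo--Pirola \cite{CP90} to find curves with nonsimple Jacobians. Here we must stay among the curves $H_f$ and also keep track of $\theta$.

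\begin{lemma}\label{lem:periods}
There exist $f$ as above and a holomorphic $1$-form $\eta$ on $H_f$ such that
\[ \int_\gamma\eta\in\theta(\gamma)+d\Z+i\Z\qquad\text{for all }\gamma\in H_1(H_f,\Z). \]
\end{lemma}

\begin{proof}
Let $W$ be the space of polynomials of degree at most $d-2$, and put $f_0=x^d$. For $b$ in a small ball $U\subset W$ around $0$, identify the cohomology of $H_{f_0+b}$ with that of $H_{f_0}$. Under this identification $\theta$ is independent of $b$. Consider the holomorphic map
\[ \Pi\colon W\times U\to H^1(H_{f_0},\C),\qquad \Pi(a,b)=\bigl[\,a\,\dd x/y\ \text{ on }H_{f_0+b}\,\bigr]. \]
Its source and target both have dimension $2d-2$. We claim that its differential at $(1,0)$ is injective.

By differentiation under the integral sign, the differential sends $(a,b)\in W\times W$ to the periods of the form
\[ \alpha=\frac{a\,\dd x}{y}-\frac{bf_0\,\dd x}{y^3} \]
on $H_{f_0}$. This form has at most double poles at the zeros of $y$ and no other poles. It has no residues, since $\iota^*\alpha=-\alpha$. If its periods vanish, then $\alpha=\dd g$ for a meromorphic function $g$, which we may choose with $\iota^*g=-g$. The function $g$ has at most simple poles at the zeros of $y$ and no other poles. So $g=c/y$ for a polynomial $c(x)$ of degree at most $d$. The equation $\alpha=\dd g$ becomes
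\[ (c'-a)(f_0^2-1)=f_0\,(cf_0'-b). \]
Thus $f_0$ divides $c'-a$, which has degree less than $d$. It follows that $a=c'$ and $b=cf_0'$. Since $\deg b<\deg f_0'$, we get $c=0$, and so $a=b=0$. This proves the claim.

The image of $\Pi$ therefore contains a nonempty open set. It is stable under scaling, so it contains balls of arbitrarily large radius. Hence it meets every translate of the full lattice $H^1(H_{f_0},d\Z+i\Z)$. We apply this to the translate by an integral lift of $\theta$.
\end{proof}

\subsection{The construction}
Take $f$ and $\eta$ as in Lemma~\ref{lem:periods}. Let $m\ge1$ be an integer such that $N=dm\ge4$. Let $D\to H_f$ be the normalized cyclic cover $z^N=f+y$. Equivalently, $D$ is the smooth projective model of
\[ z^N+z^{-N}=2f(x). \]
The group $G$ acts on $D$ by $\rho(x,z)=(x,\exp(2\pi i/N)z)$ and $\sigma(x,z)=(x,1/z)$.

\begin{proposition}\label{prop:pell}
The curve $D$ is dihedral, with $\ol D=H_f$. Moreover:
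\begin{enumerate}[label=(\alph*)]
\item $\irr((D\times\Gamma)/G)\le d$ for every dihedral curve $\Gamma$;
\item in the family attached to $D$, we have $\ind(S_t)=m$ for a Euclidean dense set of $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first assertion, only the connectedness of $D$ needs proof. If it fails, then $f+y=g^\ell$ for some $\ell\ge2$ and some function $g$ on $H_f$. Since $g$ is regular on the affine curve, $g=g_1+g_2y$ with $g_1,g_2\in\C[x]$. The function $2g_2y=g-\iota^*g$ has poles of order at most $d/\ell$ at $\infty_\pm$, whereas $y$ has poles of order $d$. So $g_2=0$ and $f+y\in\C[x]$, which is absurd.

(a) The function $z\colon D\to\P^1$ has degree $d$ and is equivariant for the standard action of $G$ on $\P^1$. It induces a map $(D\times\Gamma)/G\to(\P^1\times\Gamma)/G$ of degree $d$. The target is fibered over $\Gamma/G\cong\P^1$ with general fiber $\P^1$, so it is rational.

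(b) The cover $D\to H_f$ has ramification index $m$ over $\infty_\pm$, so $\rho^d$ has a fixed point on $D$. An equivariant morphism $D\to(E_t,rP_t)$ therefore forces $drP_t=0$, that is, $m\mid r$. By Lemma~\ref{lem:dihedral}(a), $m$ divides $\ind(S_t)$ for all $t$.

Now let $E_0=\C/(d\Z+i\Z)$, and let $Q\in E_0$ be the class of $1$, which has order $d$. A path in $D$ from $p$ to $\rho^j(p)$ that avoids the points at infinity projects to a loop $\gamma$ in $H_f$. Since $\dd\log(f+y)=N\,\dd\log z$, we have $\theta(\gamma)\equiv j\pmod d$. The integral of the pull-back of $\eta$ along the path thus lies in $j+d\Z+i\Z$. Taking $j=0$ and $j=1$, we see that integration defines a morphism
\[ \psi\colon D\to E_0\qquad\text{with}\qquad\psi\circ\rho=\psi+Q. \]
As $\iota^*\eta=-\eta$, the map $\psi+\psi\circ\sigma$ is constant. After translating $\psi$ we may assume that it is zero. Then $\psi\colon D\to(E_0,Q)$ is equivariant.

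By Lemma~\ref{lem:dense}, for a dense set of $t$ there is an isogeny $\phi\colon E_0\to E_t$ with $\phi(Q)=mP_t$. For these $t$ the map $\phi\circ\psi\colon D\to(E_t,mP_t)$ is equivariant, so $\ind(S_t)$ divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $m=e$, so that $N=de$, and let $\Sc\to T$ be the family attached to $D$. By Proposition~\ref{prop:pell}(a) with $\Gamma=E_t$, we have $\irr(S_t)\le d$ for all $t$. Since $\ol D$ has genus $d-1$, Lemma~\ref{lem:dihedral} shows that $S_t$ has Kodaira dimension one and that
\[ \irr(S_t)=\min\{d,\nu(S_t)\}\qquad\text{for all }t\in T. \]
For all but countably many $t$ the index is $de$, so $\irr(S_t)=d$. On the dense set of Proposition~\ref{prop:pell}(b) the index is $e$, so $\irr(S_t)=e$.
\end{proof}

\section{All values in a single family}\label{sec:all}

We now obtain the upper bound on $\irr(S_t)$ from Kummer surfaces. This removes the relation between $N$ and $d$. A projective Kummer surface has Picard number at least $17$, and a K3 surface of Picard number at least $12$ has an elliptic fibration with a section \cite[Corollary 14.3.8]{Huy16}. Hence projective Kummer surfaces have $\irr=2$. This argument appears in \cite[\S5]{BCCD26}, where it is credited to Ottem.

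\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $d=2k$ and take $N=d!$. Let $E_0$ be an elliptic curve without complex multiplication, with a point $Q$ of exact order $N$. Let $\Sc^0\to T$ be the family attached to the dihedral curve $(E_0,Q)$. Let $T_0\subset T$ be the countable set of $t$ such that $E_t$ is isogenous to $E_0$.

\textbf{Step 1:} For each divisor $e$ of $N$, the set of $t\in T_0$ with $\ind(S^0_t)=e$ is dense in $T$.

By Lemma~\ref{lem:dense}, for a dense set of $t$ there is a primitive isogeny $\phi\colon E_0\to E_t$ with $\phi(Q)=eP_t$. This is an equivariant map to $(E_t,eP_t)$. Conversely, $\Hom(E_0,E_t)=\Z\phi$, so any morphism $E_0\to E_t$ is a translate of some $j\phi$. If it is an equivariant map to $(E_t,rP_t)$, then $r\equiv je\pmod N$, so $e\mid r$. By Lemma~\ref{lem:dihedral}(a) the index is $e$.

\textbf{Step 2:} We make a base change of degree $k$ which preserves the index for all $t\in T_0$.

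For $t\in T$ and $r\in\Z$, let $X_{t,r}$ be the Kummer surface of $(E_0\times E_t)/\langle(Q,rP_t)\rangle$. Then $X_{t,1}=S^0_t$. The generic fiber of $X_{t,r}\to E_0/G$ is $\Pic^r$ of the generic fiber of $S^0_t\to E_0/G$. A K3 surface is not uniruled, so it contains only countably many rational curves. Hence we can choose a coordinate $u$ on $E_0/G\cong\P^1$ such that all of the following covers are unramified over $u=0$ and $u=\infty$:
\begin{itemize}
\item the quotient map $E_0\to E_0/G$;
\item the normalizations of the horizontal rational curves in $X_{t,r}$, for $t\in T_0$ and $r\in\Z$.
\end{itemize}
Let $D$ be the pull-back of $E_0\to E_0/G$ under $u=x^k$. The two covers have disjoint branch loci, so $D$ is smooth and connected. It is a dihedral curve. The double cover $\ol D\to\P^1$ has $4k$ branch points, so $\ol D$ has genus $2k-1=d-1$.

Let $\Sc\to T$ be the family attached to $D$. Then $S_t$ is birational to the base change of $S^0_t$ under $u=x^k$. In particular $\ind(S_t)$ divides $\ind(S_t^0)$. Now let $t\in T_0$ and $r=\ind(S_t)$. Then the map $x\mapsto x^k$ lifts to a morphism $\P^1\to X_{t,r}$. The normalization of its image is an intermediate cover of $x\mapsto x^k$, so it is unramified away from $0$ and $\infty$. By the choice of $u$ it is unramified everywhere, and hence it is a section. Therefore $\ind(S_t)=\ind(S^0_t)$.

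\textbf{Step 3:} We compute the degrees of irrationality.

For all $t\in T$ we have $\irr(S_t)\le k\cdot\irr(S_t^0)=d$. By Lemma~\ref{lem:dihedral}, $S_t$ has Kodaira dimension one and $\irr(S_t)=\min\{d,\nu(S_t)\}$. For all but countably many $t$ the index is $N$, so $\irr(S_t)=d$. Every $e$ with $2\le e<d$ divides $N$, so it is a dense value by Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
By Lemma~\ref{lem:dihedral}(d), both constructions satisfy $\irr(S_t\times\P^{n-2})=\irr(S_t)$ for all $t$. So we may use the families $\Sc\times\P^{n-2}\to T$.
\end{proof}

\section{Surfaces of general type}\label{sec:gentype}

We first show that a map of degree three on a surface of general type either is bounded or respects a pencil of bounded degree. We then deduce Theorems~\ref{thm:constructible} and~\ref{thm:gentype}.

\subsection{Maps of degree three}
Let $X$ be a minimal surface of general type, and let $\varphi\colon X\dashrightarrow\P^2$ have degree $3$. A \emph{model} will mean a smooth projective surface $Y$ with function field $\C(\P^2)$. Let $X_Y$ be the minimal resolution of the normalization of $Y$ in $\C(X)$. There are morphisms
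\[ X\xleftarrow{\ \beta\ }X_Y\xrightarrow{\ f\ }Y, \]
where $f$ has degree $3$ and $\beta$ is a composition of $n_Y$ blow-ups. Define
\[ M_Y=f_*\beta^*K_X,\qquad A_Y=f_*K_{X_Y},\qquad \Phi(Y)=8n_Y+(A_Y+K_Y)\cdot(A_Y+3K_Y). \]
The class $M_Y$ is nef. A morphism of models $\pi\colon Y'\to Y$ lifts to a morphism $X_{Y'}\to X_Y$, by minimality of the resolution. Hence $\pi_*M_{Y'}=M_Y$ and $\pi_*A_{Y'}=A_Y$.

The first lemma restates the canonical resolution of a triple cover and its invariants \cite{Mir85,Tan02}. We include the short proof.

\begin{lemma}\label{lem:finite}
There is a model $Y_0$ for which $f$ is finite and $\Phi(Y_0)=8(K_X^2-3\chi(\Oc_X)+9)$.
\end{lemma}

\begin{proof}
Start with a model on which the branch curve has simple normal crossings. At a node, the local monodromies are commuting nontrivial elements $g_1,g_2\in\mathfrak S_3$. The exceptional curve of the blow-up has monodromy $g_1g_2$. Either $g_1g_2=1$, or $g_1=g_2$ is a $3$-cycle and the two new nodes are of the first kind. So we reach a model $Y=Y_0$ with smooth branch curve. Its normalization in $\C(X)$ is smooth, so $f$ is finite.

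Let $B_1$ and $B_2$ be the disjoint curves of simple and total branching. Let $R_1,R_2$ be the reduced ramification curves over them, and put $B=B_1+2B_2$. Then $K_{X_Y}=f^*K_Y+R_1+2R_2$, with $R_1^2=B_1^2/2$ and $R_2^2=B_2^2/3$. Thus $A_Y=3K_Y+B$. Squaring $K_{X_Y}$ and counting Euler characteristics gives
\begin{align*}
K_{X_Y}^2&=3K_Y^2+2K_Y\cdot B+\tfrac12B_1^2+\tfrac43B_2^2,\\
c_2(X_Y)&=3(12-K_Y^2)+K_Y\cdot B+B_1^2+2B_2^2.
\end{align*}
By Noether's formula,
\[ 8\bigl(K_{X_Y}^2-3\chi(\Oc_X)+9\bigr)=6K_{X_Y}^2-2c_2(X_Y)+72=(B+4K_Y)\cdot(B+6K_Y). \]
Since $K_{X_Y}^2=K_X^2-n_Y$, this is the stated formula.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $Y'\to Y$ be the blow-up of a point on a model, with exceptional curve $\epsilon$. Put $k=A_{Y'}\cdot\epsilon$.
\begin{enumerate}[label=(\alph*)]
\item The integer $k$ is odd, and $n_{Y'}-n_Y\ge\max\{0,-k\}$.
\item If $M_{Y'}\cdot\epsilon=0$, then $\Phi(Y)\le\Phi(Y')$.
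\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the pull-back of $\epsilon$ to $X_{Y'}$. Then $v^2=-3$, so $k=K_{X_{Y'}}\cdot v$ is odd. The morphism $\gamma\colon X_{Y'}\to X_Y$ is a composition of $n_{Y'}-n_Y$ blow-ups. Let $F_a$ be the total transforms of their exceptional curves, and write
\[ v=\gamma^*v_0+\sum m_aF_a. \]
The divisor $v_0=\gamma_*v$ is effective, and is supported on exceptional curves of the minimal resolution $X_Y$. Hence $v_0^2\le0$ and $K_{X_Y}\cdot v_0\ge0$. The first inequality gives $\sum m_a^2\le3$, so $|m_a|\le1$. The second gives $-k\le\sum m_a\le n_{Y'}-n_Y$. This proves (a).

For (b), use the same decomposition for the morphism $X_{Y'}\to X$. Now $K_X\cdot v_0=M_{Y'}\cdot\epsilon=0$, so $v_0^2\le0$ by the Hodge index theorem. Again $\sum m_a^2\le3$, and now $k=-\sum m_a$. Hence $k\in\{-3,-1,1,3\}$. For these four values, $(k-1)(k-3)=8\max\{0,-k\}$. By (a),
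\[ \Phi(Y')-\Phi(Y)=8(n_{Y'}-n_Y)-(k-1)(k-3)\ge0.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:triple}
Let $Y_0$ be as in Lemma~\ref{lem:finite}. At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $M_{Y_0}^2\le43(K_X^2+6)$;
\item some model $Y$ has a morphism to $\P^1$ whose general fiber $\ell$ is a smooth rational curve with $M_Y\cdot\ell\le11$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (b) fails. We construct models $Y_0\to Y_1\to Y_2\to Y_3$ by contracting $(-1)$-curves $\epsilon$ one at a time. To reach $Y_1$, contract curves with $M\cdot\epsilon=0$ until none is left. To reach $Y_2$, do the same with the condition $M\cdot\epsilon\le1$, and to reach $Y_3$, with $M\cdot\epsilon\le3$. Write $M_i,A_i,K_i$ for the classes on $Y_i$. Then $M_1^2=M_0^2$, and $\Phi(Y_1)\le\Phi(Y_0)$ by Lemma~\ref{lem:blowup}(b).

\textbf{Step 1:} We claim that $(M_1+K_1)\cdot(M_1+3K_1)\ge\frac3{16}M_1^2$.

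A $K$-negative extremal ray on a model is spanned by a $(-1)$-curve, a fiber of a ruling, or a line in $\P^2$. In the last two cases $M$ has degree at least $12$ on the curve, because (b) fails; for $\P^2$, apply (b) to the blow-up of a point. Since $M$ is nef, the cone theorem shows that $M_2+2K_2$ and $M_3+4K_3$ are nef. The class $M_1+4K_1$ is the pull-back of $M_3+4K_3$ plus an effective divisor, so it is pseudoeffective.

Let $\epsilon_j$ be the total transforms on $Y_1$ of the curves contracted by $\pi\colon Y_1\to Y_2$. Each $\epsilon_j$ contains a $(-1)$-curve of $Y_1$, on which $M_1$ is positive. Hence $M_1\cdot\epsilon_j=1$ for all $j$, and
\begin{equation}\label{eq:pullback}
M_1+K_1=\pi^*(M_2+K_2),\qquad M_1+2K_1=\pi^*(M_2+2K_2)+\sum\epsilon_j.
\end{equation}
In particular $M_1+K_1$ is nef. Now write
\[ M_1+3K_1=\tfrac14M_1+\tfrac34(M_1+4K_1),\qquad M_1+K_1=\tfrac34M_1+\tfrac14(M_1+4K_1). \]
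These give $(M_1+K_1)\cdot(M_1+3K_1)\ge\frac14(M_1+K_1)\cdot M_1\ge\frac3{16}M_1^2$.

\textbf{Step 2:} We claim that $\Phi(Y_1)\ge(M_1+K_1)\cdot(M_1+3K_1)$.

Put $n=n_{Y_1}$, and write $K_{X_{Y_1}}=\beta^*K_X+F$ with $F$ effective and $F^2=-n$. Then $A_1=M_1+Z$, where $Z=f_*F$ is effective. So
\begin{equation}\label{eq:expand}
\Phi(Y_1)=(M_1+K_1)\cdot(M_1+3K_1)+8n+2Z\cdot(M_1+2K_1)+Z^2.
\end{equation}
The class $F-\frac13f^*Z$ is orthogonal to the pull-back of an ample class on $Y_1$. By the Hodge index theorem its square $-n-\frac13Z^2$ is at most zero. Thus $Z^2\ge-3n$.

Next put $k_j=A_1\cdot\epsilon_j$. By the projection formula, this is the integer $k$ of Lemma~\ref{lem:blowup} for the $j$-th blow-up in $\pi$. So each $k_j$ is odd, and $\sum\max\{0,-k_j\}\le n$. By \eqref{eq:pullback},
\[ Z\cdot(M_1+2K_1)\ge\sum Z\cdot\epsilon_j=\sum(k_j-1)\ge-2\sum\max\{0,-k_j\}\ge-2n. \]
The last three terms of \eqref{eq:expand} therefore add up to at least $8n-4n-3n\ge0$, as claimed.

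Combining the two steps with Lemma~\ref{lem:finite} and $\chi(\Oc_X)\ge1$, we get $\frac3{16}M_0^2\le8(K_X^2+6)$. This implies (a).
\end{proof}

\subsection{Constructibility}
We will use the logarithmic Miyaoka--Yau inequality \cite{Miy84} in the following form. If $S$ is a smooth projective surface of nonnegative Kodaira dimension and $\Sigma\subset S$ is a smooth rational curve, then $(K_S+\Sigma)^2\le3(c_2(S)-2)$. By adjunction, this reads
\begin{equation}\label{eq:miyaoka}
K_S\cdot\Sigma\le3c_2(S)-K_S^2-4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constructible}]
Let $e\in\{2,3\}$. By Noetherian induction, it suffices to show that if $\{t:\irr(S_t)\le e\}$ is Zariski dense in $T$, then it contains a nonempty Zariski open set. By Chevalley's theorem, we may replace $T$ by an irreducible variety dominating it. After shrinking $T$, the canonical models $\ol X_t$ are the fibers of a flat projective morphism. Let $K$ be their ample canonical class.

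We use the following standard consequence of the boundedness of subvarieties of bounded degree. Suppose that for a Zariski dense set of $t$ we have rational maps $g_t$ from $\ol X_t$ to the fibers of a fixed projective $T$-scheme, and that their graphs have bounded degree. Then we may replace $T$ by a subvariety of the relative Hilbert scheme dominating $T$, in such a way that there is a rational map $g$ over $T$ which restricts to one of the given maps on a Zariski dense set of fibers.

By Proposition~\ref{prop:triple}, one of the following two cases occurs.

\textbf{Case 1:} For some $\delta\le e$ and a Zariski dense set of $t$, there is a map $\varphi_t\colon S_t\dashrightarrow\P^2$ of degree $\delta$, where either $\delta=2$, or $\delta=3$ and Proposition~\ref{prop:triple}(a) holds.

Let $g_t\colon\ol X_t\dashrightarrow\Sym^\delta\ol X_t$ send a general point to the fiber of $\varphi_t$ through it. This map has degree $\delta$ onto its image, which is a rational surface. Polarize $\Sym^\delta\ol X_t$ by the class induced by $K$. If $\delta=2$, the covering involution is an automorphism of $\ol X_t$, and the graph of $g_t$ has degree $(3K)^2$. If $\delta=3$, then $g_t$ becomes a morphism on $X_{Y_0}$, because $f$ is finite and flat. The polarization pulls back to $f^*M_{Y_0}$, so the graph has degree
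\[ (\beta^*K+f^*M_{Y_0})^2=K^2+5M_{Y_0}^2. \]
In both situations the degree is bounded, so we may assume that the $g_t$ come from a map $g$ over $T$. Resolve the image of $g$ and shrink $T$. We obtain a rational map, of constant degree on the fibers, onto a smooth projective family of surfaces. That degree is $\delta$, and some fiber of the target is rational. By Castelnuovo's criterion all its fibers are rational. Hence $\irr(S_t)\le\delta$ for all $t$.

\textbf{Case 2:} We have $e=3$, and for a Zariski dense set of $t$ there is a map of degree $3$ satisfying Proposition~\ref{prop:triple}(b).

Let $g_t\colon\ol X_t\dashrightarrow\P^1$ be its composition with the fibration in (b). The graph of $g_t$ has degree $K^2+2M_Y\cdot\ell\le K^2+22$. So the $g_t$ come from a map $g$ over $T$. After modifying $\Sc$ birationally and shrinking $T$, we may assume that $g\colon\Sc\to\P^1\times T$ is a morphism. Let $C_t$ be the generic fiber of $S_t\to\P^1$.

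For $t$ in a Zariski dense set $T'$, the curve $C_t$ is a triple cover of $\P^1_\Bbbk$. It is geometrically integral, since otherwise it would be the projective line over a cubic extension of $\Bbbk$, and $S_t$ would be ruled. Hence over a nonempty open set $U\subset\P^1\times T$ the morphism $g$ is a smooth family of connected curves of some genus $q\ge2$. We shrink $T$ whenever necessary so that $U$ surjects onto it.

If all these curves are hyperelliptic, then the $g^1_2$ of each $C_t$ is unique, hence defined over $\Bbbk$, and $\irr(S_t)\le2$. Otherwise, shrink $U$ so that none of the curves is hyperelliptic. Let $\Wc\to U$ be the closed locus in the relative $\Pic^3$ where $h^0\ge2$. For $t\in T'$ the map $\Wc_t\to U_t$ has a rational section. Conversely, by Tsen's theorem a rational section gives $\irr(S_t)\le3$. It remains to find one for general $t$.

Suppose that $q\ge4$. A nonhyperelliptic curve of genus at least $4$ has finitely many $g^1_3$'s, so $\Wc\to U$ is finite. After a generically finite base change and shrinking, each irreducible component of $\Wc$ has integral fibers over $T$, whose degree over $U_t$ is independent of $t$. Looking at a point of $T'$, we see that one of these degrees is $1$. This gives the section for all $t$.

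Suppose that $q=3$. The $g^1_3$'s on a fiber $C$ are the series $|K_C-p|$ with $p\in C$, so $\Wc\cong g^{-1}(U)$. Rational sections of $\Wc_t\to U_t$ thus correspond to sections $\Sigma\subset S_t$ of $S_t\to\P^1$. By \eqref{eq:miyaoka}, $K_{S_t}\cdot\Sigma$ is bounded above independently of $t$. The canonical class is big, so after shrinking $T$ we can write $mK_{\Sc/T}\sim H+\Delta$, where $m>0$, $H$ is relatively ample and $\Delta$ is a relative effective divisor. Either $\Sigma$ is a component of $\Delta_t$, or $H\cdot\Sigma\le mK_{S_t}\cdot\Sigma$. Hence the sections have bounded degree, and they are parametrized by a scheme of finite type over $T$. Its image contains $T'$, so it contains a nonempty open set.
\end{proof}

\subsection{Examples of general type}

\begin{proof}[Proof of Theorem~\ref{thm:gentype}]
Suppose that a family of surfaces of general type has generic value $d\le4$. By Theorem~\ref{thm:constructible}, the locus where $\irr<d$ is constructible (it is empty if $d\le2$). It misses the very general point, so it is not dense.

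Now let $d\ge5$. Take the curve $D$ of Proposition~\ref{prop:pell} with $m=1$ and $N=d$, and let $\Sc\to T$ be the attached family. After removing finitely many points from $T$, choose an isomorphism $\Ec/G\cong\P^1\times T$, with coordinate $u$ on $\P^1$, such that no $E_t\to E_t/G$ is branched over $u=0$ or $u=\infty$. Pulling back under $u=s^2$ gives a family of dihedral curves $\Gamma_t$ with ramified equivariant double covers $\Gamma_t\to E_t$. The nontrivial rotations have no fixed points on $\Gamma_t$. As in \S\ref{subsec:dihedral}, the minimal resolutions $V_t$ of the nodal surfaces $(D\times\Gamma_t)/G$ form a family over $T$.

Both $D$ and $\Gamma_t$ have genus at least $2$, and $G$ acts freely on their product outside a finite set. So the nodal quotient has ample canonical class, and $V_t$ is of general type.

By Proposition~\ref{prop:pell}(a), we have $\irr(V_t)\le d$. There is a map $V_t\dashrightarrow S_t$ of degree $2$. The generic fiber of $V_t\to D/G$ is a twist of $\Gamma_t$, so $\Bbbk$ is algebraically closed in $\C(V_t)$. Proposition~\ref{prop:lower} therefore applies, and we obtain
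\[ \min\{d,\nu(S_t)\}\le\irr(V_t)\le\min\{d,2\nu(S_t)\}. \]
For all but countably many $t$ we have $\nu(S_t)=d$, and hence $\irr(V_t)=d$. By Proposition~\ref{prop:pell}(b), we have $\nu(S_t)=2$ on a dense set, and there $\irr(V_t)\le4$. Finally, the locus where $\irr(V_t)\le3$ is countable, and it is constructible by Theorem~\ref{thm:constructible}. It is therefore finite, so $4$ is a dense value.
\end{proof}

\end{document}
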